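\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Calabi--Yau threefolds with infinitely many divisorial contractions: the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{cla}[prop]{Claim}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\NEbar}{\overline{NE}}
\newcommand{\Span}[1]{\left<#1\right>}

\begin{document}
\maketitle

\begin{abstract}
We prove a structure theorem for Calabi--Yau 3-folds with infinitely many divisorial contractions, with no hypothesis on the second Chern class. Besides the birational quotients of products found by Uehara there is one further type, and we show that it occurs.
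\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

By a Calabi--Yau 3-fold (C--Y 3-fold) we mean a smooth complex projective 3-fold $X$ with $K_X\sim0$ and $h^1(\OO_X)=0$. The exceptional divisors $E_i$ of its primitive divisorial contractions are the counterparts of the $(-2)$-curves on a K3 surface. Many K3 surfaces contain infinitely many $(-2)$-curves. H.~Uehara \cite{U} took up the problem of characterizing the C--Y 3-folds with infinitely many $E_i$, and solved it under a hypothesis on $c_2=c_2(X)$.

\begin{thm}[{\cite[Theorems 0.3 and 3.6]{U}}]\label{uehara}
If $c_2\cdot E_i=0$ for infinitely many $i$, then $X$ is birational to $(S\times T)/G$, where $S$ is a K3 surface with infinitely many smooth rational curves, $T$ is an elliptic curve and $G$ is a finite group preserving the 3-form.
\end{thm}

\noindent
He also showed that $c_2\cdot E_i<0$ for only finitely many $i$, and left open whether $c_2\cdot E_i>0$ can hold infinitely often. The aim of this article is to remove the hypothesis of Theorem \ref{uehara} and to settle this question.

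In Section \ref{s1} we show that an infinite set of divisorial contractions always comes from a surface. There is one elliptic fibration $X\to B$ such that almost all $E_i$ are pull-backs of negative curves on $B$ (Proposition \ref{fibration}). In Section \ref{s2} we relate the numbers $c_2\cdot E_i$ to the geometry of $B$. In Section \ref{s3} we obtain the main result.

\begin{thm}\label{main0}(See Theorem \ref{main}, which includes a converse.)
Let $X$ be a C--Y 3-fold with infinitely many divisorial contractions. Then $E_i^3=0$ for almost all $i$, and exactly one of the following holds.
\begin{enumerate}
\item[(A)] $c_2\cdot E_i=0$ for almost all $i$, and $X$ is birational to $(S\times T)/G$ as in Theorem \ref{uehara}.
\item[(B)] $c_2\cdot E_i=12$ for almost all $i$, and $X$ has an abelian fibration over $\PP^1$ whose generic fiber is a torsor under an abelian surface isogenous to $J\times J'$. Here $J$ and $J'$ are the generic fibers of two rational elliptic surfaces with section, of positive and of zero Mordell--Weil rank respectively.
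\end{enumerate}
\end{thm}

\noindent
In case (B), $X$ is thus birational to a finite cover of a fiber product of rational elliptic surfaces, of the kind studied by C.~Schoen \cite{Sc}. One might hope that (B) is empty, so that the conclusion of Theorem \ref{uehara} always holds. In Section \ref{s4} we show that this is false.

\begin{thm}(= Theorem \ref{example}.)
There is a C--Y 3-fold of Picard number 5 with infinitely many divisorial contractions satisfying $c_2\cdot E_i=12$. It is not birational to any $(S\times T)/G$ as in Theorem \ref{uehara}.
\end{thm}

Uehara's proof starts from the fact that any infinite set of $E_i$ contains three with nef sum. Under his hypothesis this sum is orthogonal to $c_2$, and K.~Oguiso's classification (see \cite{OS}) applies. We use the same fact, together with the fact that the quadratic form $x\mapsto E_i\cdot x^2$ has rank two. Rank conditions of this kind were exploited by P.~Cascini and L.~Tasin \cite{CT}. The idea of passing from infinitely many ruled exceptional divisors to a fibration by means of a nef class of square zero is due to J.~Lesieutre \cite{Le}, in whose setting the class comes from an automorphism of positive entropy. The product structure used in Section \ref{s2} is Oguiso's. Our example is close in spirit to the free quotients of Schoen's 3-folds in \cite{BD}.

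\paragraph{Notation and Convention}
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item $X$ is always a C--Y 3-fold and $H$ is an ample divisor on it. ``Almost all'' means all but finitely many. For singularities of pairs and the Minimal Model Program we follow \cite{KM}.
\item A \emph{contraction} is a surjective morphism with connected fibers onto a normal projective variety. An \emph{elliptic fibration} on $X$ is a contraction onto a surface. An \emph{abelian fibration} is a contraction onto $\PP^1$ whose general fiber is an abelian surface. No section is required.
\item Divisorial contractions are primitive, that is, of relative Picard number one. Only finitely many of them contract a divisor to a point \cite[Remark 1.5]{U}. We denote the others, those \emph{of type III}, by $\varphi_i\colon X\to Y_i$ $(i\in I)$. The exceptional divisor is $E_i$ and its image is the curve $C_i$.
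\item A product of two divisor classes on $X$ is regarded as an element of $N_1(X)$.
\end{enumerate}

\section{Divisorial contractions and elliptic fibrations}\label{s1}

We use the following known results.

\paragraph{Fact}
\begin{enumerate}
\item $C_i$ is smooth and $E_i\to C_i$ is a conic bundle \cite[Proposition 3.1]{Wi}. Let $F_i$ be the class of a fiber and $g_i$ the genus of $C_i$. Then $E_i\cdot F_i=-2$, and Riemann--Roch \cite[Lemma 1.9]{U} gives
\begin{equation}\label{RR}
2E_i^3+c_2\cdot E_i=12\chi(\OO_{E_i})=12(1-g_i).
\end{equation}
\item We have $F_i^\perp=\varphi_i^*N^1(Y_i)$, and the curves on $E_i$ span a plane $V_i\subset N_1(X)$ \cite[\S1]{U}. The $F_i$ span distinct extremal rays of $\NEbar(X)$, so a plane contains at most two of them. In particular a divisor equals $E_i$ for at most two $i$.
\item Every infinite subset of $I$ contains three indices with $E_i+E_j+E_k$ nef, and an infinite subset whose divisors pairwise meet \cite[Proposition 1.10, Lemma 1.4]{U}. Hence for each curve $z$ we have $E_i\cdot z\ge0$ for almost all $i$.
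\item A nef effective divisor on $X$ is semiample \cite{KeMM}.
\item If $X\to B$ is an elliptic fibration, there is a klt pair $(B,\Delta)$ with $K_B+\Delta\sim_\Q0$ (\cite{Na}, \cite{Og}). In particular $B$ has quotient singularities and is $\Q$-factorial.
\end{enumerate}

\begin{lem}\label{rank2}
For $i\in I$ there is a unique class $R_i\in N_1(X)$ such that
\begin{equation}\label{prod}
E_i\cdot x=(x\cdot F_i)R_i+(x\cdot R_i)F_i\qquad\text{for all }x\in N^1(X).
\end{equation}
It has the following properties.
\begin{enumerate}
\item $R_i\in\NEbar(X)$, $\varphi_{i*}R_i=[C_i]$, and $F_i,R_i$ form a basis of $V_i$.
\item $E_i^3=-4E_i\cdot R_i$, and $8R_i$ is an integral class.
\item $|E_i\cdot R_i|\le c\,E_i\cdot H^2$ for a constant $c$ independent of $i$.
\end{enumerate}
\end{lem}

\begin{proof}
The quadratic form $E_i\cdot x^2$ vanishes on $F_i^\perp=\varphi_i^*N^1(Y_i)$. So it equals $2(x\cdot F_i)(x\cdot R_i)$ for a unique $R_i$, and this is (\ref{prod}).

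(i) Taking $x$ ample shows that $x\cdot R_i>0$ and $R_i\in V_i$. For a Cartier divisor $A$ on $Y_i$ we have $E_i\cdot\varphi_i^*A=(A\cdot C_i)F_i$, so $\varphi_i^*A\cdot R_i=A\cdot C_i$. In particular $R_i\notin\R F_i$.

(ii) Put $x=E_i$ in (\ref{prod}). We get $E_i^3=-4E_i\cdot R_i$ and $8R_i=-4E_i^2-(E_i^3)F_i$.

(iii) By (\ref{RR}), $8E_i\cdot R_i=c_2\cdot E_i+12(g_i-1)$. Since $H^2$ is positive on the nonzero pseudo-effective classes, it suffices to bound $g_i$. Pull $\alpha\in H^1(C_i,\Q)$ back to an open neighborhood $U$ which retracts onto $E_i$, multiply by $[E_i]\in H^2_c(U,\Q)$, and extend by zero. This gives $\hat\alpha\in H^3(X,\Q)$, and $\int_X\hat\alpha\hat\beta=(E_i\cdot F_i)\int_{C_i}\alpha\beta$. Hence $2g_i\le b_3(X)$.
\end{proof}

The next lemma is the key to this section.

\begin{lem}\label{key}
If $I$ is infinite, there are an infinite subset $I'\subset I$ and a class $v$ such that the $E_i$ $(i\in I')$ are distinct and pairwise meet, $R_i\in\R_{>0}v$, and $E_i\cdot v=0$.
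\end{lem}

\begin{proof}
Choose an infinite $I'$ whose divisors are distinct and pairwise meet. It is enough to shrink $I'$ so that all $R_i$ lie on one ray $\R_{>0}v$. Indeed, computing $E_i\cdot E_j$ in two ways then gives $(E_j\cdot R_i)F_i\equiv(E_i\cdot R_j)F_j$ modulo $\R v$. If $E_j\cdot v\ne0$ for some $j\in I'$, all $F_i$ $(i\in I')$ lie in $V_j$, contrary to Fact (ii).

If $H\cdot R_i$ is bounded on an infinite subset, then $R_i$ takes finitely many values there by Lemma \ref{rank2}, and we are done. So assume that $H\cdot R_i\to\infty$, and put $e_i=E_i\cdot H^2=2(H\cdot F_i)(H\cdot R_i)$. Passing to a subsequence, we have limits
\[
E_i/e_i\to D,\qquad F_i/(H\cdot F_i)\to F,\qquad R_i/(H\cdot R_i)\to R.
\]
The class $D$ is nonzero, and it is nef by Fact (iii). By (\ref{prod}), $D\cdot N^1(X)$ lies in the span $\Span{F,R}$. From $E_i^2=-2R_i+(E_i\cdot R_i)F_i$ and Lemma \ref{rank2}(iii) we get $E_i^2/e_i^2\to0$. Thus $D^2=0$, and
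\[
2(D\cdot F_i)(D\cdot R_i)=E_i\cdot D^2=0\quad\text{for all }i.
\]

We claim that $D\cdot F_i>0$ for almost all $i\in I'$. If $D\cdot F_i=0$, then $D\cdot E_i=(D\cdot R_i)F_i$. So either $F_i\in\Span{F,R}$, which happens at most twice, or $D\cdot E_i=0$. Suppose that the latter holds infinitely often. Take two disjoint triples of such indices with nef sums $L_1,L_2$. Since $H\cdot D\cdot L_k=0$, the Hodge index theorem shows that both $L_k$ are proportional to $D$. Then $L_1\cdot L_2=0$, although the divisors meet. This proves the claim.

We may therefore assume that $D\cdot E_i=d_iR_i$ with $d_i>0$ for all $i\in I'$. Put $a_{ij}=E_j\cdot F_i$ and $b_{ij}=E_j\cdot R_i$. Then
\[
D\cdot E_i\cdot E_j=d_ib_{ij}=d_jb_{ji}.
\]
Let $i\ne j$. Then $a_{ij}\ge0$, and $b_{ij}\ge0$ because $D$ is nef. Computing $E_i^2\cdot E_j$ and $E_j^2\cdot E_i$ by (\ref{prod}) in two ways each, we obtain
\[
a_{ij}b_{ii}=2b_{ij}+2a_{ji}b_{ji},\qquad a_{ji}b_{jj}=2b_{ji}+2a_{ij}b_{ij}.
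\]
If $b_{ij}>0$, all the numbers occurring here are positive, and multiplying gives $b_{ii}b_{jj}>4b_{ij}b_{ji}$. Then the form $D\cdot x^2$ is positive definite on the span of $E_i$ and $E_j$. This contradicts the Hodge index theorem for the nef class $D$. Hence $b_{ij}=b_{ji}=0$, and $0\ne E_i\cdot E_j=a_{ij}R_i=a_{ji}R_j$, as required.
\end{proof}

\begin{prop}\label{fibration}
If $I$ is infinite, there is an elliptic fibration $\pi\colon X\to B$, with general fiber of class $v$, such that the following hold for almost all $i\in I$.
\begin{enumerate}
\item $E_i=\pi^*l_i$ for an irreducible curve $l_i\subset B$ with $l_i^2<0$.
\item $R_i$ is proportional to $v$, and so is every curve in a fiber of $\pi$ over $l_i$. The general fiber over $l_i$ is smooth.
\item $E_i^3=0$, $g_i\le1$, and $c_2\cdot E_i=12(1-g_i)\in\{0,12\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $I'$ and $v$ from Lemma \ref{key}, and two disjoint triples in $I'$ with nef sums $L_1,L_2$. By (\ref{prod}), $L=L_1+L_2$ satisfies $L^2\in\R_{>0}v$ and $L^3=0$. By Fact (iv) it defines an elliptic fibration, and we rescale $v$ to be the class of the general fiber. Among the elliptic fibrations with this fiber class choose $\pi\colon X\to B$ with $\rho(B)$ maximal. Let $A$ be very ample on $B$.

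Consider the $i\in I$ with $E_i\cdot v=0$. For almost all of them, $E_i$ meets the inverse image of the open set over which $\pi$ is smooth. Then $l_i=\pi(E_i)$ is a curve, $E_i\cdot\pi^*A\in\R_{>0}v$ and $E_i\cdot(\pi^*A)^2=0$. By (\ref{prod}), $v$ is proportional to $F_i$ or to $R_i$, and $E_i\cdot v=0$ excludes $F_i$. Hence $E_i^3=0$. A smooth fiber in $E_i$ dominates $C_i$, so $g_i\le1$, and (iii) follows from (\ref{RR}).

Each of $F_i$ and $v$ is annihilated by a nef class which is positive on the other. So every curve on $E_i$ lies in $\R_{\ge0}F_i+\R_{\ge0}v$, and $E_i+k\pi^*A$ is nef for large $k$. By Fact (iv), $E_i+(k+1)\pi^*A$ defines an elliptic fibration through which $\pi$ factors. By maximality it is $\pi$ itself. Thus $E_i$ is the pull-back of a $\Q$-divisor, so $E_i=\pi^*l_i$. From $E_i\cdot F_i<0$ we get $l_i^2<0$. A curve in a fiber over $l_i$ has class in $V_i\cap(\pi^*A)^\perp=\R v$. This gives (i) and (ii).

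It remains to show that $E_j\cdot v=0$ for every $j\in I$. The above applies to almost all $i\in I'$, so $B$ has infinitely many negative curves and $\rho(B)\ge3$. The quadratic form $E_j\cdot(\pi^*x)^2=(E_j\cdot v)\,x^2$ on $N^1(B)$ has rank at most two by (\ref{prod}). Hence $E_j\cdot v=0$.
\end{proof}

In particular the numbers $c_2\cdot E_i$ are bounded on every C--Y 3-fold. As Uehara observed (\cite[Lemma 1.8(i)]{U} and the remark before \cite[Theorem 2.7]{U}), such a bound proves the divisorial case of \cite[Conjecture 2.6(i)]{U}:

\begin{cor}
For each $\epsilon>0$ there are only finitely many divisorial contractions $\varphi\colon X\to Y$ such that $(c_2-\epsilon H^2)\cdot\varphi^*x\ge0$ for all nef classes $x$ on $Y$.
\end{cor}

From now on, when $I$ is infinite, we discard the finitely many exceptions in Proposition \ref{fibration}.

\begin{lem}\label{nosection}
If $c_2\cdot E_i=12$ for some remaining $i$, then $\pi$ has no rational section.
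\end{lem}

\begin{proof}
We have $g_i=0$ and $K_{E_i}^2=E_i^3=0\ne8$, so the conic bundle has a degenerate fiber. A line in it has class $F_i/2$. Thus $D\cdot F_i$ is even for every divisor $D$ on $X$. Since $E_i^2=-2R_i$, the number $2D\cdot R_i$ is an integer. By Riemann--Roch,
\[
(2D\cdot R_i)(D\cdot F_i-1)=D^2\cdot E_i+D\cdot E_i^2=2\bigl(\chi(D+E_i)-\chi(D)-\chi(E_i)\bigr)
\]
is even. Hence $D\cdot R_i\in\Z$. By Lemma \ref{rank2}(i), $v=kR_i$, where $k\ge2$ is the degree of a smooth fiber of $\pi$ in $E_i$ over $C_i\cong\PP^1$. So $D\cdot v\ne1$.
\end{proof}

\section{The second Chern class and the base surface}\label{s2}

\begin{lem}\label{kodaira}
Let $\pi\colon X\to B$ be any elliptic fibration. The fiber over a general point of a curve $\Gamma\subset B$ is a non-multiple Kodaira fiber. If $e(\Gamma)$ denotes its Euler number, then
\[
-12K_B\equiv\sum_\Gamma e(\Gamma)\Gamma,\qquad c_2\cdot\pi^*x=-12K_B\cdot x\quad(x\in N^1(B)).
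\]
\end{lem}

\begin{proof}
Let $A$ be a general very ample curve on $B$. The surface $X_A=\pi^{-1}(A)$ is smooth, with canonical bundle $\pi^*\OO_A(A)$. So it is relatively minimal over $A$. By Kodaira's canonical bundle formula it has no multiple fiber, and $\chi(\OO_{X_A})=A^2-\deg K_A=-K_B\cdot A$. As $K_{X_A}^2=0$, we get
\[
c_2\cdot X_A=e(X_A)=\sum e(\Gamma)\,\Gamma\cdot A=-12K_B\cdot A.\qedhere
\]
\end{proof}

Assume that $I$ is infinite, and let $\pi\colon X\to B$ be as in Proposition \ref{fibration}. Then
\begin{equation}\label{Kl}
-K_B\cdot l_i=\tfrac1{12}\,c_2\cdot E_i\in\{0,1\}.
\end{equation}
Take $\Delta$ as in Fact (v) and run the $(K_B+(1+\epsilon)\Delta)$-MMP for a small rational $\epsilon>0$. By log abundance for surfaces we obtain a birational morphism $\mu\colon B\to W$ such that $-K_W$ is semiample and
\[
-K_B=\mu^*(-K_W)+N,
\]
where $N$ is effective and its support is the exceptional locus of $\mu$. If $K_W^2>0$, then $\Delta$ is big, so $B$ is of Fano type and has only finitely many negative curves. Hence $K_W^2=0$. The rest of this section treats the case $K_W\equiv0$.

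\begin{prop}\label{enriques}
If $K_W\equiv0$, then $c_2\cdot E_i=0$ for almost all $i$.
\end{prop}

We first recall the structure of $X\to W$, which is due to Oguiso (cf.\ \cite{OS}, \cite[Theorem 3.3]{U}). By Lemma \ref{kodaira}, this fibration is smooth over a smooth open set $W^0$ with finite complement. The $j$-invariant is regular on $W^0$, hence constant. Let $T$ be the fiber, and fix a line bundle $L_0$ of degree $H\cdot v$ on it. The isomorphisms from $T$ to the fibers under which $H$ pulls back to $L_0$ form a torsor over $W^0$ under a finite group. A connected component $S^0$ is Galois over $W^0$ with a group $G\subset\Aut T$, and
\[
X|_{W^0}\cong(S^0\times T)/G.
\]
Let $S$ be the normalization of $W$ in $S^0$. Then $W=S/G$, and each nontrivial element of $G$ has finitely many fixed points on $S$. The 3-form of $X$ pulls back to $\omega_S\wedge dz$. So $S$ is klt with $K_S\sim0$, it has only rational double points, and its minimal resolution $S'$ is a K3 or abelian surface. Write $g^*\omega_S=\lambda(g)\omega_S$, so that $g^*dz=\lambda(g)^{-1}dz$. The kernel $G_0$ of $\lambda$ consists of the translations in $G$. By Lemma \ref{kodaira} and the negative definiteness of the exceptional locus of $\mu$,
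\begin{equation}\label{N}
N=\tfrac1{12}\sum e(\Gamma)\Gamma .
\end{equation}

Suppose that Proposition \ref{enriques} fails. By (\ref{Kl}), $N\cdot l_i=1$ for infinitely many $i$. We prove three claims under this assumption.

\begin{cla}\label{rho}
$\rho(W)\ge2$.
\end{cla}

\begin{proof}
The intersection numbers of these $l_i$ with the components of $N$ are bounded. So their orthogonal projections to the span of those components are bounded. If $\rho(W)=1$, the orthogonal complement is a positive line, and $l_i^2<0$ bounds the remaining coordinate. But the $l_i$ give infinitely many distinct points of a lattice.
\end{proof}

\begin{cla}\label{six}
Some $a\in G$ with $\lambda(a)$ of order 6 has a fixed point on $S$.
\end{cla}

\begin{proof}
Let $\Gamma$ be a component of $N$ which meets some $l_i$ at a point $b$. Each component of the general fiber over $\Gamma$ specializes into $\pi^{-1}(b)$, so its class lies in $\R v$. A prime divisor $D$ with $\pi(D)=\Gamma$ therefore has degree zero on all these components. By connectedness it contains them all. Thus $D$ is unique, and the components have equal multiplicities. The fiber is singular by (\ref{N}), it is not multiple, and $j$ is constant. So its Kodaira type is II, III or IV. Accordingly the monodromy on $H^1(T)$ around $\Gamma$ has order $6$, $4$ or $3$, and by (\ref{N}) the log discrepancy of $\Gamma$ over $W$ is $5/6$, $3/4$ or $2/3$.

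Write the germ of $W$ at $\mu(\Gamma)$ as $\C^2/\Pi$, with $\Pi\subset GL_2(\C)$ acting freely outside $0$. Every abelian subgroup of $\Pi$ is cyclic. Let $\tilde\Gamma$ be a divisor over $\C^2$ lying over $\Gamma$. We show that its stabilizer in $\Pi$ is cyclic. We may assume that $\Pi$ is not abelian. Then $\Pi$ acts irreducibly, so it has even order and contains $-1$. Its subgroup of scalars thus has even order $2k$, and the exceptional curve of the blow-up of $0$ induces a divisor of log discrepancy $2/2k=1/k$ over $W$. So this curve is not $\tilde\Gamma$, and the center of $\tilde\Gamma$ on the blow-up is a point. The stabilizer of $\tilde\Gamma$ preserves the corresponding line, hence is abelian and cyclic.

The map $\C^2\to W$ lifts to $S$. Let $x\in S$ be the image of $0$; then $\Pi$ surjects onto the stabilizer $G_x$. Hence the decomposition group $G_\Gamma\subset G_x$ of the valuation of $\C(S)$ induced by $\tilde\Gamma$ is cyclic. It contains the monodromy around $\Gamma$. So its generator is not a translation and fixes a point of $T$. This point gives a point of the generic fiber of $\pi$ over the field $\C(S)^{G_\Gamma}$, which embeds in the completion of $\C(B)$ at $\Gamma$. Therefore $\pi$ has a section over $\widehat\OO_{B,\Gamma}$. As $X$ is regular, the section meets the closed fiber at a smooth rational point. The closed fiber is irreducible by the uniqueness of $D$, so it is geometrically irreducible. Its type is therefore II, and we take for $a$ the monodromy around $\Gamma$.
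\end{proof}

Put $\zeta=\lambda(a)$. Then $a$ has order 6, $G=G_0\rtimes\Span a$, and conjugation by $a$ makes $G_0$ a $\Z[\zeta]$-module. Since $1-\zeta$ is a unit, every element of $G_0a$ is conjugate to $a$ under $G_0$. If $G_0$ were trivial, the fixed point of $a$ on $T$ would give a rational section of $\pi$, contrary to Lemma \ref{nosection}. There is no $\Z[\zeta]$-module of order 2, so $|G_0|\ge3$.

As $\lambda(a^3)=-1$, each fixed point of $a^3$ on $S'$ lies on a fixed curve. Hence every fixed point of $a$ on $S$ is singular. In particular $S'$ is a K3 surface. Let $\nu$ be the number of $G_0$-orbits of exceptional curves of $S'\to S$. Let $n_6$ and $n_2$ be the numbers of fixed points of $a$ and $a^3$ on $\bar S=S/G_0$.

\begin{cla}\label{nu}
$\nu>n_6$.
\end{cla}

\begin{proof}
By the remark on conjugacy, each fixed point of $a$ on $\bar S$ is the image of a fixed point $x\in S$ of $a$. Thus $\nu\ge n_6$. Suppose that equality holds. Then for each such $x$ the group $G_0\cap G_x$ is transitive on the exceptional curves over $x$, so $x$ has type $A_1$ or $A_2$. Type $A_2$ would give a quotient module of $G_0\cap G_x$ of order 2. So there is a single curve $\Theta$ over $x$.

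The involution $a^3$ has a fixed point on $\Theta$, and the fixed curve through it must be $\Theta$. Suppose that $a^2$ acts nontrivially on $\Theta$. At one of its two fixed points the eigenvalue along $\Theta$ equals the determinant $\zeta^2$. The other eigenvalue is then 1, and $a^2$ fixes a non-exceptional curve, which is impossible. So $a$ fixes $\Theta$ pointwise.

The fixed locus of $a$ on $S'$ thus consists of $k>0$ disjoint $(-2)$-curves. The holomorphic Lefschetz formula reads
\[
1+\zeta^{-1}=k\,\frac{1+\zeta}{(1-\zeta)^2}.
\]
Since $(1-\zeta)^2=-\zeta$, this gives $k=-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{enriques}]
A nontrivial symplectic automorphism of finite order of a K3 surface has at most 8 fixed points, and exactly 6 if its order is 3 \cite{Ni}. Averaging the Lefschetz numbers over $G_0$ and using $|G_0|\ge3$, we get $\dim H^*(S',\C)^{G_0}\le12$. Hence $b_2(\bar S)\le10-\nu$.

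Let $m_k$ be the multiplicity of one primitive $k$-th root of unity as an eigenvalue of $a$ on $H^2(\bar S,\C)$. Then $m_6\ge1$ because of $\omega_S$, and $m_1=b_2(W)\ge2$ by Claim \ref{rho}. The topological Lefschetz formula gives
\[
n_6=2+m_1-m_2-m_3+m_6,\qquad n_2=2+m_1-m_2+2m_3-2m_6.
\]
From $n_6\le n_2$ we get $m_3\ge m_6$. Now Claim \ref{nu} yields the contradiction
\[
10\ge\nu+b_2(\bar S)>n_6+m_1+m_2+2m_3+2m_6=2+2m_1+m_3+3m_6\ge10.\qedhere
\]
\end{proof}

\section{The structure of C--Y 3-folds with infinitely many divisorial contractions}\label{s3}

Put $K=\C(\PP^1)$. The generic fiber of an abelian fibration $f\colon X\to\PP^1$ is a torsor under an abelian surface $\cA$ over $K$. This torsor has finite order, so it admits a finite \'etale map onto $\cA$. Since $h^1(\OO_X)=0$, it follows that $\cA$ has no nonzero constant isogeny factor over $K$. By a theorem of J.~Koll\'ar \cite[Theorem 7]{Ko}, the identity component of the N\'eron model of $\cA$ acts regularly on every projective minimal model of the torsor over $\PP^1$. Hence a subgroup of finite index in $\cA(K)$ acts on $X$ by automorphisms.

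\begin{lem}\label{orbit}
Let $\tau\in\Aut X$ be the translation by a point $\sigma\in\cA(K)$ of infinite order. Then the exceptional divisor $E_i$ of any contraction of type III with $f(E_i)=\PP^1$ has infinite orbit under $\tau$.
\end{lem}

\begin{proof}
Otherwise, replacing $\tau$ by a power, we may assume that it preserves $E_i$ and $F_i$. It then fixes $R_i$, so it acts trivially on $V_i$. Take a curve $z\subset E_i$ with $f(z)=\PP^1$. Then $H\cdot\tau^n(z)$ is independent of $n$. Up to a constant positive factor, this number is the height of $P+n\sigma$, where $P$ is a geometric point of the generic fiber lying on $z$. As $\cA$ has no constant part, the N\'eron--Tate height of $\sigma$ is positive \cite[Chapter 6]{La}. So the height of $P+n\sigma$ is unbounded, a contradiction.
\end{proof}

\begin{thm}\label{main}
Assume that $X$ has infinitely many divisorial contractions, and let $\pi\colon X\to B$ be as in Proposition \ref{fibration}. Then exactly one of the following holds.
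\begin{enumerate}
\item[(A)] $c_2\cdot E_i=0$ and $g_i=1$ for almost all $i$, and $X$ is birational to $(S\times T)/G$ as in Theorem \ref{uehara}.
\item[(B)] $c_2\cdot E_i=12$ and $g_i=0$ for almost all $i$, and there is a contraction $h\colon B\to\PP^1$ such that
\begin{enumerate}
\item[(a)] $f=h\circ\pi$ is an abelian fibration, and $f(E_i)=\PP^1$ for almost all $i$;
\item[(b)] $\cA$ is isogenous over $K$ to $J\times J'$, where $J$ and $J'$ are the generic fibers of rational elliptic surfaces with section;
\item[(c)] $J(K)$ is infinite and $J'(K)$ is finite.
\end{enumerate}
\end{enumerate}
Conversely, suppose that a C--Y 3-fold has an abelian fibration $f$ with $\cA(K)$ infinite, and one contraction of type III with $f(E_i)=\PP^1$ and $c_2\cdot E_i\ne0$. Then it has infinitely many divisorial contractions and satisfies (B).
\end{thm}

\begin{proof}
Let $\mu\colon B\to W$ be as in Section \ref{s2}. If $K_W\equiv0$, then (A) holds by Proposition \ref{enriques} and Theorem \ref{uehara}.

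Otherwise $-K_W$ defines a contraction onto a curve, which is $\PP^1$ because $h^1(\OO_X)=0$. Let $h\colon B\to\PP^1$ be the induced map and $\Phi$ its general fiber. Then $-K_B\equiv r\Phi+N$ with $r>0$ and $N$ vertical, so $\Phi$ has genus one. Only finitely many negative curves are vertical. Hence, by (\ref{Kl}), almost all $l_i$ are horizontal and satisfy
\begin{equation}\label{deg}
r\,\Phi\cdot l_i+N\cdot l_i=1,\qquad c_2\cdot E_i=12.
\end{equation}
The general fiber of $f$ has trivial canonical bundle and maps onto $\Phi$, so it is an abelian surface. This proves (a).

Let $J$ be the Jacobian of the generic fiber of $h$. Then $\pi$ induces a surjection $\cA\to J$ whose kernel is an elliptic curve $J'$, and $\cA$ is isogenous to $J\times J'$. Thus $X$ rationally dominates the minimal elliptic surfaces of $J$ and $J'$. As $h^{1,0}(X)=h^{2,0}(X)=0$, these surfaces have $q=p_g=0$. They have sections, so they are rational. This proves (b).

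The groups $J(K)$ and $J'(K)$ are finitely generated. Translations by $J'(K)$ preserve each $\pi^*l_i$, so $J'(K)$ is finite by Lemma \ref{orbit}. By (\ref{deg}) the degrees $\Phi\cdot l_i$ are bounded. So there are $l_i\ne l_j$ with the same intersection number with every vertical curve. If $J(K)$ were finite, $l_i-l_j$ would be $\Q$-linearly equivalent to a vertical divisor. By Zariski's lemma $l_i-l_j\equiv c\Phi$, and we may assume that $c\ge0$. Then $l_i^2=l_i\cdot l_j+c\,\Phi\cdot l_i\ge0$, which is false. This proves (c).

For the converse, $\cA(K)$ is finitely generated by the Lang--N\'eron theorem, so it has a point of infinite order. Lemma \ref{orbit} gives infinitely many contractions with the same nonzero value of $c_2\cdot E_i$. This excludes (A).
\end{proof}

\noindent
The corresponding converse in case (A) is \cite[Remark 3.8]{U}.

\section{Construction of C--Y 3-folds of type (B)}\label{s4}

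In this section $G\cong(\Z/2)^2$ is the group acting on $\PP^1$ by the involutions $u\mapsto-u$, $u\mapsto1/u$ and $u\mapsto-1/u$. Consider the sections
\[
\xi_1=u\,\partial_u,\qquad\xi_2=(u^2-1)\partial_u,\qquad\xi_3=(u^2+1)\partial_u
\]
of $-K_{\PP^1}$. The zeros of $\xi_k$ are the fixed points of the $k$-th involution. That involution preserves $\xi_k$, and the other two change its sign. Let $\varepsilon$ be the nontrivial character by which $G$ acts on $\xi_1\xi_2$. All anticanonical bundles carry their natural linearizations.

Let $G$ act diagonally on $Q=\PP^1\times\PP^1$. The invariant sections $\xi_k\boxtimes\xi_k$ span a base point free net in $|-K_Q|$. The net contains a cycle of four lines, so its $j$-invariant is not constant. Choose a smooth member $C$ which has no complex multiplication and misses the twelve points with nontrivial stabilizer. Then $G$ acts freely on $C$. Let $\kappa\colon C\to\bar C=C/G$ be the quotient map. Linearized line bundles on $C$ correspond to line bundles on $\bar C$. The kernel of $\kappa^*$ corresponds to the characters of $G$, so it consists of the four 2-torsion bundles.

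Let $\eta$ correspond to $\varepsilon$, and let $M$, of degree 2, correspond to $-K_Q|_C$. Fix $\mathcal N$ with $\mathcal N^2\cong\eta$. Take a very general point $p\in\bar C$ and define $p'$ by $M(-p-p')\cong\mathcal N$. Let $Z\to Q$ be the blow-up of the eight points over $p$ and $p'$. The group $G$ acts on $Z$. The strict transform of $C$, again denoted by $C$, is defined by an invariant section $s\in H^0(-K_Z)$.

The bundle $\OO_C(-K_Z)=\kappa^*\mathcal N$ has order two. Restricting to $C$ shows first that $H^0(-K_Z)=\C s$ and $H^1(-K_Z)=0$. It then shows that $H^0(-2K_Z)$ has a basis $s^2,\gamma$, where $\gamma$ has character $\varepsilon$ and no zero on $C$. Thus
\[
t=\gamma/s^2\colon Z\to\PP^1
\]
is a Halphen pencil of index two, that is, a relatively minimal genus one fibration whose only multiple fiber is $2C$. Let $\delta$ be the sum of the four exceptional curves over $p$ minus the sum of the four over $p'$.

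\begin{lem}\label{halphen}
The fibration $t$ is not isotrivial, and $Z$ contains infinitely many $G$-orbits consisting of four disjoint $(-1)$-curves.
\end{lem}

\begin{proof}
Varying $p$ translates four of the centers by some $x\in\operatorname{Pic}^0(C)$ and the other four by $-x$. For a fixed class $D$ in the Picard lattice, this changes $\OO_C(D)$ by $\pm(D\cdot\delta)x$. As $p$ is very general, every curve disjoint from $C$ is therefore orthogonal to $\delta$. Also $C\cdot\delta=0$. So $\delta$ is orthogonal to all vertical curves. Since $\delta^2=-8$, it is not in their span, and it defines a point of infinite order on the Jacobian of the generic fiber.

If $t$ were isotrivial, its general fiber would be isogenous to $C$, so $j\ne0,1728$. As $e(Z)=12$, there would be two fibers of type $\mathrm I_0^*$. Their components would span $K_Z^\perp$, which contains $\delta$. This is a contradiction.

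Fiberwise translation by $\delta$ is an automorphism $\tau$ of $Z$, by relative minimality. It commutes with $G$ because $\delta$ is invariant. An exceptional curve $e$ of $Z\to Q$ is horizontal, so the curves $\tau^n(e)$ are distinct. The $G$-orbit of each consists of four disjoint $(-1)$-curves.
\end{proof}

Put $P=Z\times\PP^1$, with the diagonal action, and $q=\alpha\xi_1^2+\beta\xi_2^2$ for general $\alpha,\beta\in\C$. Let $\tilde X\to P$ be the double cover defined in the total space of $-K_P$ by the invariant equation
\[
y^2=s^2q+\gamma\,\xi_1\xi_2 .
\]
The branch divisor is a general member of a net with base locus $\{s=\xi_1\xi_2=0\}$. It is smooth along this locus, because $\gamma\ne0$ there and $\xi_1\xi_2$ has simple zeros. By Bertini's theorem it is smooth everywhere. It also misses the finitely many points of $P$ with nontrivial stabilizer, since $s\neq0$ at these. The stabilizer of such a point acts by $-1$ on the tangent space, hence on $y$. So $G$ acts freely on the smooth 3-fold $\tilde X$.

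We have $K_{\tilde X}\sim0$ and $h^k(\OO_{\tilde X})=h^k(\OO_P)+h^k(K_P)=0$ for $k=1,2$. Hence
\[
X=\tilde X/G
\]
has $h^1(\OO_X)=h^2(\OO_X)=\chi(\OO_X)=0$. So $h^0(K_X)=1$, and $X$ is a C--Y 3-fold.

\begin{lem}\label{picard}
The finite map $X\to P/G$ induces an isomorphism $N^1(P)^G\cong N^1(X)$. In particular $\rho(X)=5$.
\end{lem}

\begin{proof}
Over $t\ne\infty$, $\tilde X$ is the fiber product of $Z$ with the smooth genus one fibered surface
\[
Z'\colon\ w^2=q+t\,\xi_1\xi_2\qquad(w=y/s).
\]
Since $\tilde X$ is smooth, $Z_t$ and $Z'_t$ are never both singular for finite $t$. Hence every component of $Z_t\times Z'_t$ is pulled back from $Z$ or from $Z'$. The divisor $\{s=0\}$ of $\tilde X$ is irreducible and pulled back from $Z$. Moreover $Z_t$ is singular for some finite $t$. So the Jacobians of the two generic fibers have different places of bad reduction and are not isogenous. Therefore the rational Picard group of the product of the generic fibers is generated by pull-backs from the factors.

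The complement of $\{\xi_1\xi_2=0\}$ in $Z'$ is a line bundle over $\PP^1\setminus\{0,\infty,\pm1\}$, as one sees by solving for $t$. It has trivial Picard group. Consequently $N^1(\tilde X)$ is spanned by $N^1(Z)$ and the eight divisors
\[
D_{u_0}^\pm=\bigl\{u=u_0,\ y=\pm s\sqrt{q(u_0)}\bigr\},\qquad u_0\in\{0,\infty,\pm1\}.
\]
The involution fixing $u_0$ preserves $s$ and acts by $-1$ on $T_{u_0}\PP^1$, so it exchanges $D_{u_0}^+$ and $D_{u_0}^-$. Their sum is pulled back from $\PP^1$. Averaging over $G$ gives $N^1(\tilde X)^G=N^1(P)^G$, which has dimension $4+1$.
\end{proof}

\begin{thm}\label{example}
The C--Y 3-fold $X$ has infinitely many contractions of type III with $c_2\cdot E_i=12$. It is not birational to $(S\times T)/G'$ for any K3 surface $S$, elliptic curve $T$ and finite group $G'$ preserving the 3-form.
\end{thm}

\begin{proof}
Let $Z\to Z_e$ contract the orbit of a $(-1)$-curve $e$ as in Lemma \ref{halphen}. Let $\varphi$ be the Stein factorization of $X\to(Z_e\times\PP^1)/G$. By Lemma \ref{picard}, the curves contracted by $\varphi$ are numerically proportional. They sweep out a surface $E$ isomorphic to the part of $\tilde X$ over $e\times\PP^1$, and $\varphi(E)$ is a curve. So $\varphi$ is of type III. The double cover $E\to e\times\PP^1$ is branched in bidegree $(2,4)$, whence
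\[
\chi(\OO_E)=\chi(\OO)+\chi(\OO(-1,-2))=1.
\]
As $E$ is pulled back from $Z/G$, we have $E^3=0$. By (\ref{RR}), $c_2\cdot E=12$. Different orbits give different divisors $E$, which proves the first assertion.

Since $\Aut(S\times T)=\Aut S\times\Aut T$, a $\Q$-factorial terminalization of $(S\times T)/G'$ is a minimal model with an isotrivial elliptic fibration over $S/G'$. Birational minimal models are connected by flops \cite{Ka}. So it suffices to show that $X$ has no small contraction and no isotrivial elliptic fibration.

By Lemma \ref{picard}, a contraction of $X$ is given by a class $L+cL'$, where $L$ is nef on $Z$, $L'$ is the class of a point of $\PP^1$, and $c\ge0$. If the contraction is birational, then $c>0$. A contracted curve then lies over some $z\times\{u\}$ with $L\cdot z=0$. Varying $u$, we see that a divisor is contracted.

If the contraction is an elliptic fibration, then either $c=0$ and $L^2>0$, or $c>0$, $L^2=0$ and $L\not\equiv0$. Its general fiber is isogenous, with degree at most 4, to a curve in $\tilde X$. In the first case this curve lies over some $\{z\}\times\PP^1$. In the second it lies over some $\ell\times\{u\}$, where $\ell$ moves on $Z$ and $L\cdot\ell=0$. Then $\ell^2=0$, and by adjunction $\ell$ is either a smooth rational curve with $C\cdot\ell=2$ or a fiber of $t$. We check that $j$ varies in each of these three cases.
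\begin{enumerate}
\item The curves $w^2=q+t\xi_1\xi_2$ degenerate at $t=2\sqrt\alpha\sqrt\beta$ to the curve $w^2=(\sqrt\alpha\,\xi_1+\sqrt\beta\,\xi_2)^2$, which has type $\mathrm I_2$.
\item For a general rational $\ell$, the curves over $\ell\times\{u\}$ degenerate at $u=0$ to $y^2=q(0)s^2|_\ell$. This has type $\mathrm I_2$, since $\ell$ meets $C$ transversally.
\item The curves over $Z_t\times\{u\}$ are copies of $Z_t$, and Lemma \ref{halphen} applies.\qedhere
\end{enumerate}
\end{proof}

To sum up, every C--Y 3-fold with infinitely many divisorial contractions is of type (A) or (B), and both types occur. We have not listed the deformation families of type (B). In particular we leave open whether one of them is simply connected.

\end{document}
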